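# Compact Kähler manifolds with a strictly nef line bundle are projective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a nef line bundle strictly nef if it is numerically non-trivial on every positive-dimensional subvariety. We prove that a compact Kähler manifold carrying a strictly nef line bundle is projective. This extends Kodaira's projectivity criterion to line bundles that need not be big. More precisely, if $Y$ is the base of the maximal rationally connected fibration of a compact Kähler manifold $X$, then $X$ contains a subvariety of dimension at least $\dim Y-a(Y)$ on which every nef line bundle is numerically trivial. It follows that the Kähler forms of the conjectures of Serrano and of Campana–Peternell are equivalent to the projective ones, and that the theorems of Liu, Ou, Wang, Yang and Zhong on strictly nef anti-log canonical divisors hold for Kähler pairs.

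**Contents**

1. Introduction
2. Preliminary results
3. Fibres of the algebraic reduction
4. Fibrations without horizontal subvarieties
5. Proofs of Theorem A, Theorem B and Corollary C

## 1. Introduction

A *variety* is a reduced and irreducible compact complex space. On a projective variety, a line bundle is strictly nef when it has positive degree on every curve. A Kähler variety may contain no curves, so there the condition has to be imposed on all subvarieties.

**Definition 1.1.** Let $X$ be a variety in Fujiki's class $\mathcal C$, that is, one bimeromorphic to a compact Kähler manifold. A $\mathbb Q$-line bundle $L$ on $X$ is *strictly nef* if it is nef and is not numerically trivial on any positive-dimensional subvariety.

For projective $X$ this is the usual notion. It is much weaker than ampleness: in Mumford's example [Har70, Example 10.6], no power of $L$ has a non-zero section. Campana and Peternell [CP91] conjectured that a strictly nef anticanonical bundle is ample. Serrano [Ser95] conjectured that $K_X+tL$ is ample for $L$ strictly nef and $t\gg0$. Li, Ou and Yang [LOY19] proved that a projective manifold with $-K_X$ strictly nef is rationally connected. Liu, Ou, Wang, Yang and Zhong [LOWYZ] extended this to klt pairs, proved ampleness for klt threefolds, and described fibrations with strictly nef relative anti-log canonical divisor.

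These statements all assume that $X$ is projective. For a positive line bundle, projectivity is a conclusion, by Kodaira's theorem. This suggests the following question.

**Question 1.2.** Is a compact Kähler manifold with a strictly nef line bundle projective?

For surfaces the answer can be read off from the classification. For hyperkähler manifolds the question is tied to the SYZ conjecture (see [COP10]), recently proved in [OAI26c] and [EM26]. For non-uniruled manifolds, a positive answer follows from the cone theorem of [HX26] and the numerical semiampleness theorem of [OAI26a], applied to $K_X+tL$. That argument does not extend to uniruled manifolds, where nef adjoint bundles need not be numerically semiample. A dual projectivity problem, for rational curve classes, was studied by Oguiso–Peternell [OP04] and Lin [Lin20].

Our first result answers Question 1.2 in every dimension.

**Theorem A.** *A variety in Fujiki's class $\mathcal C$ that carries a strictly nef line bundle is Moishezon. In particular, a compact Kähler manifold, or a Kähler variety with rational singularities, is projective if and only if it carries a strictly nef line bundle.*

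For example, a compact Kähler manifold is projective as soon as some line bundle has a semipositive curvature form that does not vanish identically on any positive-dimensional subvariety. The form may be degenerate at every point.

The second result is quantitative. We write $a(Y)$ for the algebraic dimension of $Y$.

**Theorem B.** *Let $X$ be a compact Kähler manifold and $X\dashrightarrow Y$ its maximal rationally connected (MRC) fibration. There is a subvariety $W\subseteq X$ with*
$$\dim W\ \geqslant\ \dim Y-a(Y)$$
*on which every nef line bundle of $X$ is numerically trivial.*

The right-hand side is positive exactly when $X$ is not projective. The bound is sharp, and $W$ cannot always be chosen through a general point (Example 5.1).

**Corollary C.** *Let $(X,\Delta)$ be a compact Kähler klt pair.*

1. *If $-(K_X+\Delta)$ is strictly nef, then $X$ is projective and rationally connected. If moreover $\dim X=3$, then $-(K_X+\Delta)$ is ample.*
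2. *Let $f:X\to Y$ be a fibration onto a compact Kähler manifold with $-(K_{X/Y}+\Delta)$ strictly nef. Then $X$ is projective, $f$ is locally constant with rationally connected fibres, and $Y$ is a canonically polarized hyperbolic projective manifold.*
3. *If $X$ carries a vector bundle $E$ with $\mathcal O_{\mathbb P(E)}(1)$ strictly nef, then $X$ is projective.*
4. *If some nef line bundle on $X$ has positive degree on every curve, then either $X$ is projective or $X$ has a positive-dimensional subvariety containing no curve.*

We do not prove the projective conjectures of Serrano and Campana–Peternell here. Theorem A shows that each is equivalent to its Kähler form.

To prove the theorems, we replace $X$ by a smallest subvariety $Z$ that dominates $Y$. Minimality has two effects. The fibres of $Z$ over its base are rational homogeneous, and multiplier ideals on $Z$ are trivial along general fibres. Positivity of direct images then produces a unitary flat structure over each general fibre of the algebraic reduction of the base. A fixed point of the monodromy gives the subvariety $W$.

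Several of these ideas have earlier sources. The fixed-point step is modelled on [LOY19] and [LOWYZ], and the use of flat direct images on [CH19]. Homogeneity of fibres in the absence of subvarieties is in the spirit of Fujiki's work [Fuj83]. Campana, Demailly and Verbitsky [CDV14] used the absence of subvarieties to control singular metrics. On the non-uniruled base we rely on recent preprints, whose results are stated as Theorems 2.5–2.8.

We end the introduction with a question that our argument does not reach.

**Question 1.3.** Does Theorem A hold for a strictly nef real linear combination of line bundles?

## 2. Preliminary results

Manifolds are connected. A *fibration* is a proper surjective holomorphic map with connected fibres. It is *projective* if it admits a relatively ample line bundle. We write line bundles additively, and $\mathbb P(E)$ is the space of one-dimensional quotients of $E$. We use Hironaka's resolution, flattening and Chow lemma freely, and we choose all modifications to be projective.

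A line bundle $L$ on a variety in class $\mathcal C$ is *nef* if its pull-back to a Kähler resolution has first Chern class in the closed Kähler cone. It is *numerically trivial*, written $L\equiv0$, if that class is zero. We shall use two standard facts.

* Numerical triviality may be checked after pull-back by any surjective morphism from a compact Kähler manifold. Indeed, a surjective morphism of compact Kähler manifolds is injective on real cohomology.
* If $\alpha$ and $-\alpha$ are both pseudo-effective on a compact Kähler manifold, then $\alpha=0$.

An open subset of a normal variety is *big* if its complement is analytic of codimension at least two.

**Lemma 2.1.** *Let $U$ be a smooth big open subset of a normal variety. Every plurisubharmonic function on $U$ is constant. Consequently, if a positive multiple of a line bundle $A$ on $U$ has a flat Hermitian metric, then every semipositively curved singular metric on $A$ is flat.*

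*Proof.* By the Grauert–Remmert extension theorem, the function extends plurisubharmonically to the compact variety. The maximum principle then applies. For the second assertion, take the difference of the weights of the two metrics. ∎

The next lemma is a form of the negativity lemma.

**Lemma 2.2.** *Let $\pi:W\to G$ be a surjective morphism from a compact Kähler manifold to a Kähler variety. Let $E$ be an effective $\mathbb R$-divisor on $W$ whose image has codimension at least two in $G$. If the class of $E$ is nef, then $E=0$.*

*Proof.* Suppose $E\neq0$, and put $n=\dim W$ and $k=\dim\pi(E)$. Let $\omega$ be a Kähler class on $W$ and $\eta$ the pull-back of a Kähler class on $G$. Consider the form
$$Q(x,y)=x\cdot y\cdot\eta^k\cdot\omega^{n-k-2}$$
on $H^{1,1}(W,\mathbb R)$. By the mixed Hodge index theorem [DN06] and passage to the limit, $Q$ has at most one positive eigenvalue. Since $k+2\leqslant\dim G$, we have $Q(\eta,\eta)>0$. So $Q$ is negative semidefinite on $\eta^\perp$.

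Now $Q(E,\eta)=0$ for dimension reasons, and $Q(E,E)\geqslant0$ because $E$ is nef. Hence $E$ lies in the kernel of $Q$. But $Q(E,\omega)>0$ by the definition of $k$, a contradiction. ∎

**Theorem 2.3.** *Let $X$ be a compact Kähler manifold. Its MRC fibration is almost holomorphic, with non-uniruled base [Cam04]. Any model $f:X'\to Y$ of it that is a fibration between compact Kähler manifolds is projective [CH24].*

In particular, $X$ is Moishezon if and only if $Y$ is.

**Theorem 2.4.** *Let $p:Z\to U$ be a smooth projective fibration between complex manifolds. Let $A$ be a line bundle on $Z$ with a semipositively curved singular metric whose multiplier ideal is trivial. Suppose that $\mathcal E=p_*(K_{Z/U}+A)$ is locally free and non-zero.*

1. *The $L^2$ metric on $\mathcal E$ is a semipositively curved singular Hermitian metric ([BP08], [PT18], [HPS18, Theorem 21.1]).*
2. *If the induced metric on $\det\mathcal E$ has zero curvature, then the $L^2$ metric is smooth and flat [CP17, Theorem 5.2].*

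The remaining four inputs are recent.

**Theorem 2.5** ([Ou25]). *A compact Kähler manifold that is not uniruled has pseudo-effective canonical bundle.*

For a pseudo-effective class $\alpha$, let $N(\alpha)$ be the negative part of its divisorial Zariski decomposition [Bou04]. The class $\alpha-N(\alpha)$ is pseudo-effective, and $N(\alpha+\beta)\leqslant N(\alpha)$ when $\beta$ is nef.

**Theorem 2.6** ([OAI26a, Theorem 1.2]). *Let $T$ be a compact Kähler manifold with $K_T$ pseudo-effective, and let $M$ be a nef $\mathbb Q$-line bundle on $T$. There are a smooth Kähler modification $\mu:T'\to T$ and a semiample $\mathbb Q$-line bundle $P$ on $T'$ such that*
$$\mu^*(K_T+M)\equiv P+N\big(\mu^*(K_T+M)\big).$$

**Theorem 2.7** ([HW26, Corollary 1.2], building on [HX26] and [OAI26b]). *Let $(G,B)$ be a klt pair, with $G$ a compact Kähler manifold, $B$ an effective $\mathbb Q$-divisor, and $K_G+B$ pseudo-effective. Then $(G,B)$ has a good minimal model $(G_0,B_0)$. In particular, $\kappa(K_G+B)\geqslant0$.*

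Here $G\dashrightarrow G_0$ is a bimeromorphic map to a normal Kähler variety, and its inverse contracts no divisor. The divisor $B_0$ is the push-forward of $B$, and $(G_0,B_0)$ is klt. The bundle $K_{G_0}+B_0$ is semiample, with the same Iitaka dimension as $K_G+B$.

**Theorem 2.8** ([FGSW26]). *If $G_0$ is a klt Kähler variety with $K_{G_0}\sim_{\mathbb Q}0$, then the fundamental group of its smooth locus is virtually abelian.*

The projective case of Theorem 2.8 implies the Kähler case. Indeed, $G_0$ has a projective locally trivial deformation [BGL22, Theorem B], and such deformations preserve the topology of the smooth locus [AV21].

## 3. Fibres of the algebraic reduction

After a modification, the algebraic reduction of a compact Kähler manifold $T$ is a fibration $g:T\to S$. Here $S$ is a projective manifold of dimension $a(T)$, and every meromorphic function on $T$ comes from $S$. "Almost every fibre" refers to Lebesgue measure on $S$.

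Part (1) of the following proposition also appears in the proof of Theorem 2.6 in [OAI26a]. We deduce it from the statement.

**Proposition 3.1.** *Let $T$ be a non-uniruled compact Kähler manifold with holomorphic algebraic reduction $g:T\to S$. Let $D$ be a reduced simple normal crossing divisor and $M$ a nef $\mathbb Q$-line bundle on $T$. Almost every fibre $G$ of $g$ has the following properties.*

1. *$M|_G\equiv0$.*
2. *There is a bimeromorphic map $G\dashrightarrow G_0$ to a klt Kähler variety with $K_{G_0}\sim_{\mathbb Q}0$. It identifies a Zariski open subset $U\subseteq G\setminus D$ with a big open subset of $G_0$.*

*Proof.* By Theorem 2.5, $K_T$ is pseudo-effective. A closed positive $(1,1)$-current restricts to almost every fibre of a fibration. Thus a pseudo-effective class is pseudo-effective on almost every fibre.

(1) Take $\mu$ and $P$ from Theorem 2.6, and put $R=N(\mu^*(K_T+M))$. Since $R\leqslant N(\mu^*K_T)$, the class
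$$P-\mu^*M\equiv\mu^*K_T-R$$
is pseudo-effective.

Let $G'$ be a general fibre of $g\circ\mu$. The morphism defined by a multiple of $P$ is given by meromorphic functions, so it is constant on $G'$. Hence $P|_{G'}\equiv0$. For almost every $G'$, the nef class $\mu^*M|_{G'}$ therefore has pseudo-effective negative, and so it vanishes.

(2) Put $B=\frac12D$. For almost every $G$, the pair $(G,B|_G)$ is log smooth and klt, and $K_G$ is pseudo-effective.

Suppose that $g_*\mathcal O_T(2k(K_T+B))$ had rank at least two for some $k\geqslant1$. After twisting by an ample bundle on $S$, it would have two generically independent sections. Their quotient would be a meromorphic function on $T$ that is not constant on the fibres of $g$, which is impossible. By generic base change, $\kappa(K_G+B|_G)\leqslant0$ for very general $G$.

Theorem 2.7 now gives a good minimal model $(G_0,B_0)$ of $(G,B|_G)$ with $K_{G_0}+B_0\sim_{\mathbb Q}0$. Applied with zero boundary, the same theorem gives a non-zero pluricanonical form on $G$. A power of this form defines a non-zero section of a trivial bundle $k(K_{G_0}+B_0)$, and this section vanishes along $B_0$. Hence $B_0=0$.

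The inverse of $G\dashrightarrow G_0$ contracts no divisor, so it is an open embedding on a smooth big open subset of $G_0$. The preimage of $D$ in this subset is a divisor supported on $B_0$, and is therefore empty. ∎

## 4. Fibrations without horizontal subvarieties

We say that a fibration $p:Z\to T$ of varieties has *no horizontal subvarieties* if no proper subvariety of $Z$ maps onto $T$. This property is unchanged by modifications of $Z$ and $T$.

**Proposition 4.1.** *Let $p:Z\to T$ be a projective fibration between compact complex manifolds, with no horizontal subvarieties. Over a dense Zariski open subset of $T$, the map $p$ is a holomorphic fibre bundle whose fibre is a rational homogeneous space, possibly a point.*

*Proof.* Choose a relatively very ample line bundle $H$. Let $T^\circ$ be a dense Zariski open set over which $p$ is smooth and $p_*H$ is locally free, of rank $n$ say, and commutes with base change. After a modification of $T$ outside $T^\circ$, the bundle $p_*H|_{T^\circ}$ extends to a vector bundle $\mathcal H$, namely the pull-back of $p_*H$ modulo torsion.

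Let $Q$ be the projective bundle of lines in $\mathcal Hom(\mathcal O_T^{\oplus n},\mathcal H)$. Let $Q^\circ\subset Q$ be the set of isomorphisms over $T^\circ$. It is a principal bundle under $\mathcal G=\mathrm{PGL}_n(\mathbb C)$. A point of $Q^\circ$ over $t$ determines an embedding $Z_t\subseteq\mathbb P^{n-1}$, so we obtain an equivariant holomorphic map
$$c:Q^\circ\longrightarrow\mathrm{Hilb}(\mathbb P^{n-1}).$$
The corresponding family has analytic closure in $Q\times\mathbb P^{n-1}$. By flattening, $c$ is therefore meromorphic on the compact manifold $Q$. In particular its image is constructible, with irreducible closure.

Let $\mathcal B$ be a smooth invariant dense open subset of this closure that is contained in the image. Let $\mathcal U\to\mathcal B$ be the universal family.

We claim that no proper closed invariant subset $\mathcal U'\subset\mathcal U$ dominates $\mathcal B$. Suppose that one does. Its preimage in $Q^\circ\times_TZ$ is constructible in the compact space $Q\times_TZ$. So the image $Z'$ of this preimage in $Z$ is constructible. For general $t$, invariance identifies $Z'\cap Z_t$ with $\mathcal U'_b$ for any $b\in c(Q^\circ_t)$. This is a non-empty proper closed subset of $Z_t$. The closure of $Z'$ is then a proper analytic subset of $Z$ mapping onto $T$, contrary to the hypothesis.

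The points of $\mathcal U$ whose orbit does not have maximal dimension form a proper closed invariant subset. By the claim, we may shrink $\mathcal B$ so that the orbit dimension is constant on $\mathcal U$ and on $\mathcal B$. The orbits of the stabilizers $\mathcal G_b$ on the fibres $\mathcal U_b$ then all have the same dimension $\delta$.

Suppose that $\delta<\dim\mathcal U_b$. By Rosenlicht's theorem, there is an invariant rational function on $\mathcal U$ that is not constant on the general fibre. Its divisor of zeros is invariant and dominates $\mathcal B$, which contradicts the claim.

Thus every $\mathcal G_b$-orbit in $\mathcal U_b$ is open, and the linear algebraic group $\mathcal G_b$ acts transitively. The fibres of $p$ over a dense Zariski open set are therefore rational homogeneous. Such spaces are rigid, since $H^1(F,T_F)=0$ by Bott's theorem. So $p$ is locally trivial over this set. ∎

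The next theorem is the main step of the paper.

**Theorem 4.2.** *Let $p:Z\to T$ be a projective fibration between compact Kähler manifolds, with no horizontal subvarieties. Assume that $T$ is not uniruled. Let $L$ be a nef line bundle on $Z$, and let $\Sigma\subsetneq T$ be a closed analytic subset. Then there is a subvariety $W\subseteq Z$ such that*
$$L|_W\equiv0,\qquad \dim p(W)=\dim T-a(T),\qquad p(W)\not\subseteq\Sigma .$$

*Proof.* We may assume $a(T)<\dim T$, since otherwise a point will do.

*Step 1. The homogeneous bundle defined by $L$.*

By Proposition 4.1, there is a dense Zariski open set $T^\circ\subseteq T\setminus\Sigma$ over which $Z^\circ=p^{-1}(T^\circ)$ is a bundle with rational homogeneous fibre $F$. Put $d=\dim F$. Since $H^1(F,\mathcal O_F)=0$, the pair $(Z^\circ,L)$ is locally trivial over $T^\circ$.

The nef bundle $L|_F$ is globally generated. Its sections define a smooth fibration $F\to\bar F$ onto a rational homogeneous space, of dimension $e$ say. Put
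$$V=p_*L,\qquad r=\operatorname{rk}V,\qquad \Lambda=\det V\in\operatorname{Pic}(T).$$
Let $\bar Z\subseteq\mathbb P(V|_{T^\circ})$ be the image of $Z^\circ$, and let $\bar L=\mathcal O_{\bar Z}(1)$. We have smooth fibrations
$$Z^\circ\xrightarrow{\ q\ }\bar Z\xrightarrow{\ \bar p\ }T^\circ,\qquad L|_{Z^\circ}=q^*\bar L .$$

Fix $m\geqslant1$ such that $K_{\bar F}+m\bar L|_{\bar F}$ is very ample. As $L$ is nef, it has a semipositively curved singular metric $h$. The zero set of the multiplier ideal of $h^m$ is a proper analytic subset of $Z$, so it does not dominate $T$. We shrink $T^\circ$ so that this ideal is trivial on $Z^\circ$.

In a frame pulled back from $\bar Z$, the weight of $h$ is constant on the compact connected fibres of $q$. Hence $h=q^*\bar h$ for a semipositively curved metric $\bar h$ on $\bar L$. The multiplier ideal of $\bar h^m$ is trivial.

The pair $(\bar Z,\bar L)$ is associated with a principal bundle under the group $\widehat\Gamma$ of automorphisms of the pair $(\bar F,\bar L|_{\bar F})$. The quotient $\Gamma=\widehat\Gamma/\mathbb C^*$ has finitely many components, and its identity component $\Gamma^0=\operatorname{Aut}^0(\bar F)$ is semisimple. So every character of $\Gamma$ has finite order.

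Let $\mathcal F$ be the bundle associated with a representation of $\widehat\Gamma$ on which $t\in\mathbb C^*$ acts as $t^j$. Then $r\det\mathcal F-j(\operatorname{rk}\mathcal F)\Lambda$ is associated with a character of $\Gamma$. Therefore
$$\det\mathcal F\ \sim_{\mathbb Q}\ \frac{j\operatorname{rk}\mathcal F}{r}\,\Lambda|_{T^\circ}.\tag{4.1}$$

Finally, after shrinking $T^\circ$ once more, choose a smooth Kähler modification $\tau:\widehat T\to T$ that is an isomorphism over $T^\circ$ and satisfies three conditions:

* the complement $D=\widehat T\setminus T^\circ$ is a simple normal crossing divisor;
* the main component $\widehat Z$ of $Z\times_T\widehat T$ is flat over $\widehat T$;
* the algebraic reduction $g:\widehat T\to S$ is holomorphic.

*Step 2. There is a nef $\mathbb Q$-line bundle $M$ on $\widehat T$ with $M|_{T^\circ}\sim_{\mathbb Q}\frac1r\Lambda|_{T^\circ}$.*

Let $H$ be a $p$-ample line bundle and $\widehat p:\widehat Z\to\widehat T$ the projection. Pull $L$ and $H$ back to $\widehat Z$ and set
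$$\gamma=\widehat p_*\big(c_1(L)^{e+1}c_1(H)^{d-e}\big)\in H^2(\widehat T,\mathbb Q).$$

We first compute $\gamma$ on $T^\circ$. There, put $\nu=\frac1r c_1(\Lambda)$ and $\lambda=c_1(\bar L)-\bar p^*\nu$. Finite étale covers are injective on rational cohomology, so for this computation we may assume that $\bar Z$ has structure group $\Gamma^0$.

The class $\lambda$ comes from the equivariant cohomology $H^*_{\Gamma^0}(\bar F,\mathbb Q)$. This is a free module over $H^*(B\Gamma^0,\mathbb Q)$ with generators of even degrees at most $2e$. Moreover $H^2(B\Gamma^0,\mathbb Q)=0$, because $\Gamma^0$ is semisimple. Hence
$$\lambda^{e+1}=\sum_i\bar p^*(b_i)\,x_i\qquad\text{with }\deg b_i\geqslant4 .$$
Expand $c_1(L)^{e+1}=(q^*\lambda+p^*\nu)^{e+1}$. By the projection formula, a term containing a class of degree at least four from the base contributes nothing to $\gamma$, which has degree two. Thus
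$$\gamma|_{T^\circ}=c\,\nu,\qquad c=(e+1)\,(L^e\cdot H^{d-e}\cdot F)>0 .$$

The kernel of $H^2(\widehat T,\mathbb Q)\to H^2(T^\circ,\mathbb Q)$ is spanned by the components $D_i$ of $D$. So there are rational numbers $a_i$ such that
$$M=\tfrac1r\tau^*\Lambda+\sum_i a_iD_i$$
has first Chern class $\gamma/c$.

It remains to show that $\gamma$ is nef. For a sufficiently large Kähler class $\omega_T$ on $T$, the class $\omega_Z=c_1(H)+p^*\omega_T$ is Kähler. Since $c_1(L)^{e+1}$ vanishes on $F$, replacing $c_1(H)$ by $\omega_Z$ does not change $\gamma$.

Let $B\subseteq\widehat T$ be a subvariety of dimension $k\geqslant1$, and let $\omega$ be a Kähler class on $\widehat T$. By flatness, the pull-back of $[B]$ is the effective cycle $[\widehat p^{-1}(B)]$. Therefore
$$\gamma\cdot\omega^{k-1}\cdot B=c_1(L)^{e+1}\cdot\omega_Z^{d-e}\cdot(\widehat p^*\omega)^{k-1}\cdot[\widehat p^{-1}(B)]\geqslant0 .$$
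By the Demailly–Păun criterion [DP04, Corollary 0.4], $\gamma$ is nef.

*Step 3. The bundle $\bar Z$ is unitary flat over an open subset of a fibre of $g$.*

Apply Proposition 3.1 to $(\widehat T,D,M)$, and choose a fibre $G$ with the resulting data $U\subseteq G\cap T^\circ$ and $G_0$. By Fubini's theorem, we may also require that $\bar h^m$ restricts to a metric with trivial multiplier ideal on $\bar Z_U=\bar p^{-1}(U)$.

Since $M|_G\equiv0$ and $G$ is compact Kähler, a multiple of $M|_G$ has a flat Hermitian metric. By Step 2, so does a multiple of $\Lambda|_U$. Combining (4.1) with Lemma 2.1 gives the following statement.

> $(\ast)$ For every $\mathcal F$ as in (4.1), a semipositively curved singular metric on $\det\mathcal F|_U$, or on its dual, is flat.

This applies to
$$\mathcal E=\bar p_*(K_{\bar Z/T^\circ}+m\bar L)|_U .$$
By Theorem 2.4, the $L^2$ metric on $\mathcal E$ is smooth and flat. Let $\rho:\pi_1(U)\to\mathrm U(E)$ be its monodromy representation, where $E$ is a fibre of $\mathcal E$.

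By the choice of $m$, we have an embedding $\bar Z_U\subseteq\mathbb P(\mathcal E)$. Let $\mathcal I_k\subseteq\operatorname{Sym}^k\mathcal E$ be the subbundle of forms of degree $k$ that vanish on the fibres of $\bar Z_U$. It is also a bundle of the type considered in (4.1).

Because $\operatorname{Sym}^k\mathcal E$ is flat, the induced metric on $\det\mathcal I_k$ has seminegative curvature. This curvature vanishes only if the second fundamental form of $\mathcal I_k$ is zero. By $(\ast)$ it does vanish, so each $\mathcal I_k$ is parallel.

In the flat trivialization of $\mathcal E$ over the universal cover $\widetilde U$, the homogeneous ideal of the fibres is therefore constant. We obtain a $\rho$-invariant embedding $\bar F\subseteq\mathbb P(E)$ such that
$$\bar Z_U\simeq(\widetilde U\times\bar F)/\pi_1(U).$$

*Step 4. A multisection on which $\bar L$ is flat.*

As $U$ is big in $G_0$, its fundamental group equals that of the smooth locus of $G_0$. This group is virtually abelian by Theorem 2.8. Choose a connected finite étale cover $U'\to U$ such that $\rho(\pi_1(U'))$ is abelian with connected Zariski closure. By Borel's fixed point theorem, this group fixes a point $x\in\bar F$. The point $x$ defines a holomorphic map
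$$\sigma:U'\longrightarrow\bar Z_U$$
over $U$.

The bundle $\sigma^*\mathcal O_{\mathbb P(\mathcal E)}(1)=\sigma^*(K_{\bar Z/T^\circ}+m\bar L)$ is given by the action of $\pi_1(U')$ on the fibre of $\mathcal O(1)$ at $x$. The bundle $\sigma^*K_{\bar Z/T^\circ}$ is given by its action on $\det T_x^*\bar F$. Both actions are unitary. Hence $\sigma^*\bar L$ has a flat Hermitian metric.

*Step 5. Compactification and conclusion.*

By the Grauert–Remmert theorem, $U'\to U$ extends to a finite morphism $G_0'\to G_0$ from a normal variety. The variety $G_0'$ is Kähler, and $U'$ is big in it. Put
$$W^\circ=\{(z,u)\in Z^\circ\times U'\ :\ q(z)=\sigma(u)\}.$$
This set is closed in $Z\times U'$, and $W^\circ\to U'$ is a smooth fibration.

We check that the closure of $W^\circ$ in $Z\times G_0'$ is analytic. The map $G_0'\dashrightarrow T$ is meromorphic, so the closure $\mathcal Z$ of $Z\times_TU'$ is analytic. The direct image of $L|_{\mathcal Z}$ on $G_0'$ is coherent, and it agrees over $U'$ with the pull-back of $V$.

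Near a given point of $G_0'$, choose sections $v_1,\dots,v_r$ of this sheaf that are generically a basis, with $v_1$ not identically zero along $\sigma$. The functions $\sigma_i=(v_i/v_1)\circ\sigma$ are meromorphic outside a set of codimension at least two. By Levi's theorem they extend meromorphically. Locally over $G_0'$, the closure of $W^\circ$ is then a component of the analytic subset of $\mathcal Z$ defined by the equations $v_i=\sigma_iv_1$, with denominators cleared.

Let $\widetilde W$ be a Kähler resolution of this closure that is an isomorphism over $W^\circ$. Let $j:\widetilde W\to Z$ and $\pi:\widetilde W\to G_0$ be the induced maps. The nef bundle $j^*L$ has a semipositively curved singular metric, with curvature current $\Theta$.

By Step 4, $j^*L|_{W^\circ}$ also has a flat metric. The difference of the two weights is a plurisubharmonic function on $W^\circ$. It is constant on the compact fibres over $U'$, so it descends to $U'$, where it is constant by Lemma 2.1. Hence $\Theta$ vanishes on $W^\circ$.

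By the support theorem for closed positive currents, $\Theta$ is the current of integration along an effective $\mathbb R$-divisor lying over $G_0\setminus U$. Its class is nef, so Lemma 2.2 gives $\Theta=0$. Thus $j^*L\equiv0$.

Set $W=j(\widetilde W)$. Then $L|_W\equiv0$. Its image $p(W)=\tau(G)$ has dimension $\dim T-a(T)$ and meets $T^\circ$. ∎

## 5. Proofs of Theorem A, Theorem B and Corollary C

*Proof of Theorem A.* Suppose that $X$ carries a strictly nef line bundle $L$ but is not Moishezon. Subvarieties of $X$ lie in class $\mathcal C$, and $L$ is strictly nef on each of them. Replacing $X$ by a non-Moishezon subvariety of least dimension, we may assume that every proper subvariety of $X$ is Moishezon.

Choose a projective modification $\mu:X'\to X$ from a compact Kähler manifold whose MRC fibration is a morphism $f:X'\to Y$ onto a compact Kähler manifold. By Theorem 2.3, $f$ is projective, and $Y$ is neither uniruled nor Moishezon.

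A proper subvariety of $X'$ is projective over a proper subvariety of $X$, so it is Moishezon. It therefore cannot map onto $Y$. Thus $f$ has no horizontal subvarieties. In particular, the image $\Sigma\subset Y$ of the exceptional locus of $\mu$ is a proper analytic subset.

Theorem 4.2 gives a subvariety $W\subseteq X'$, not contained in the exceptional locus, with
$$\mu^*L|_W\equiv0,\qquad \dim W\geqslant\dim Y-a(Y)>0 .$$
Then $L$ is numerically trivial on the positive-dimensional subvariety $\mu(W)$, a contradiction.

For the last assertion, a Moishezon Kähler manifold is projective by Moishezon's theorem. The same holds with rational singularities by [Nam02]. Conversely, ample line bundles are strictly nef. ∎

*Proof of Theorem B.* Choose nef line bundles $L_1,\dots,L_k$ whose classes span the subspace of $H^2(X,\mathbb Q)$ generated by all nef line bundles. Put $L=\sum L_i$. If $L$ is numerically trivial on a subvariety, then so is each $L_i$, and hence so is every nef line bundle. It therefore suffices to treat $L$.

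By Theorem 2.3, there are a smooth Kähler modification $\mu:X'\to X$ and a projective model $f:X'\to Y$ of the MRC fibration, with $Y$ a compact Kähler manifold. Since the MRC fibration is almost holomorphic, we may assume that $\mu$ is an open embedding on $f^{-1}(Y^\circ)$ for some dense Zariski open set $Y^\circ$.

Let $Z_0\subseteq X'$ be a subvariety of least dimension that maps onto $Y$. Resolving $Z_0$ and its Stein factorization over $Y$, we obtain a projective fibration $p:Z\to T$ of compact Kähler manifolds. Here $Z\to Z_0$ is a modification, and $T\to Y$ is surjective and generically finite. So $T$ is not uniruled, and $a(T)=a(Y)$. By the minimality of $\dim Z_0$, the fibration $p$ has no horizontal subvarieties.

Choose a proper analytic subset $\Sigma\subset T$ outside which $T\to Y$ is étale with image in $Y^\circ$. Apply Theorem 4.2 to $\Sigma$ and the pull-back of $L$. The image in $X'$ of the resulting subvariety meets $f^{-1}(Y^\circ)$, and it maps onto a subvariety of $Y$ of dimension $\dim Y-a(Y)$. Its image in $X$ is the required $W$. ∎

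*Proof of Corollary C.* Klt singularities are rational, so Theorem A applies to $X$.

In (1) and (2), Theorem A shows that $X$ is projective. In (2), the manifold $Y$ is then Moishezon and Kähler, hence projective. For projective klt pairs, the remaining assertions of (1) are Theorems A and D of [LOWYZ], and those of (2) are its Theorem B.

For (3), Theorem A shows that $\mathbb P(E)$ is Moishezon. So $X$ is Moishezon, and it is projective by [Nam02].

For (4), suppose that $X$ is not projective. By Theorem A, the line bundle is numerically trivial on some positive-dimensional subvariety. This subvariety contains no curve. ∎

**Example 5.1.** The following examples show that the hypotheses and the bound cannot be relaxed. Let $A$ be a very general complex torus of dimension at least two, so that its only subvarieties are points and $A$ itself.

1. *Theorem B is sharp, and a condition at general points does not suffice for Theorem A.* Let $\eta\in\operatorname{Pic}^0(A)$ have infinite order. Put $X=\mathbb P(\mathcal O_A\oplus\eta)$ and $L=\mathcal O_X(1)$. The flat metric on $\mathcal O_A\oplus\eta$ gives $L$ a semipositive curvature form whose kernel is the flat foliation. A positive-dimensional subvariety on which $L\equiv0$ lies in a leaf and maps onto $A$. It therefore corresponds to a finite orbit of the monodromy, which is an infinite group of rotations of $\mathbb P^1$ about one axis. So the only such subvarieties are the two natural sections, of dimension $\dim A=\dim Y-a(Y)$.

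2. *Curves do not suffice in Definition 1.1.* The trivial bundle on $A$ is nef and, vacuously, has positive degree on every curve.

3. *The Kähler hypothesis is needed in the curvature form of Theorem A.* An Inoue surface $(\mathbb H\times\mathbb C)/\Gamma$ of type $S_M$ contains no curves. Its canonical bundle has a curvature form equal to a positive multiple of the Poincaré form of $\mathbb H$. This form is semipositive and nowhere zero, but the surface has algebraic dimension zero.

## References

[AV21] E. Amerik, M. Verbitsky, *Contraction centers in families of hyperkähler manifolds*, Selecta Math. 27 (2021).

[BGL22] B. Bakker, H. Guenancia, C. Lehn, *Algebraic approximation and the decomposition theorem for Kähler Calabi–Yau varieties*, Invent. Math. 228 (2022).

[Bou04] S. Boucksom, *Divisorial Zariski decompositions on compact complex manifolds*, Ann. Sci. École Norm. Sup. 37 (2004).

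[BP08] B. Berndtsson, M. Păun, *Bergman kernels and the pseudoeffectivity of relative canonical bundles*, Duke Math. J. 145 (2008).

[Cam04] F. Campana, *Orbifolds, special varieties and classification theory*, Ann. Inst. Fourier 54 (2004).

[CDV14] F. Campana, J.-P. Demailly, M. Verbitsky, *Compact Kähler 3-folds without non-trivial subvarieties*, Algebr. Geom. 1 (2014).

[CH19] J. Cao, A. Höring, *A decomposition theorem for projective manifolds with nef anticanonical bundle*, J. Algebraic Geom. 28 (2019).

[CH24] B. Claudon, A. Höring, *Projectivity criteria for Kähler morphisms*, arXiv:2404.13927.

[COP10] F. Campana, K. Oguiso, T. Peternell, *Non-algebraic hyperkähler manifolds*, J. Differential Geom. 85 (2010).

[CP91] F. Campana, T. Peternell, *Projective manifolds whose tangent bundles are numerically effective*, Math. Ann. 289 (1991).

[CP17] J. Cao, M. Păun, *Kodaira dimension of algebraic fiber spaces over abelian varieties*, Invent. Math. 207 (2017).

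[DN06] T.-C. Dinh, V.-A. Nguyên, *The mixed Hodge–Riemann bilinear relations for compact Kähler manifolds*, Geom. Funct. Anal. 16 (2006).

[DP04] J.-P. Demailly, M. Păun, *Numerical characterization of the Kähler cone of a compact Kähler manifold*, Ann. of Math. 159 (2004).

[EM26] P. Engel, M. Mauri, *Hyperkähler SYZ conjecture*, arXiv:2610.12277.

[FGSW26] X. Fu, B. Guo, J. Song, J. Wang, *Fundamental groups of Calabi–Yau spaces*, arXiv:2610.09269.

[Fuj83] A. Fujiki, *On the structure of compact complex manifolds in $\mathcal C$*, Adv. Stud. Pure Math. 1 (1983).

[Har70] R. Hartshorne, *Ample subvarieties of algebraic varieties*, Lecture Notes in Math. 156, Springer, 1970.

[HPS18] C. Hacon, M. Popa, C. Schnell, *Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and Păun*, Contemp. Math. 712 (2018).

[HW26] C. Hacon, P. Wang, *Termination of the Kähler MMP with scaling*, arXiv:2611.29683.

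[HX26] C. Hacon, L. Xie, *On the Kähler MMP and the transcendental base-point-free theorem*, arXiv:2607.24986.

[Lin20] H.-Y. Lin, *On the dual positive cones and the algebraicity of a compact Kähler manifold*, arXiv:2001.10654.

[LOWYZ] J. Liu, W. Ou, J. Wang, X. Yang, G. Zhong, *Algebraic fibre spaces with strictly nef relative anti-log canonical divisor*, arXiv:2111.05234.

[LOY19] D. Li, W. Ou, X. Yang, *On projective varieties with strictly nef tangent bundles*, J. Math. Pures Appl. 128 (2019).

[Nam02] Y. Namikawa, *Projectivity criterion of Moishezon spaces and density of projective symplectic varieties*, Internat. J. Math. 13 (2002).

[OAI26a] OpenAI, *Numerical semiampleness of nef adjoint classes on compact Kähler manifolds*, preprint, October 2026, github.com/openai/math.

[OAI26b] OpenAI, *Log abundance for compact Kähler spaces under logarithmic Iitaka subadditivity*, preprint, October 2026, github.com/openai/math. The subadditivity hypothesis is supplied by a companion manuscript; see [OAI26a, §2].

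[OAI26c] OpenAI, *The strong hyperkähler SYZ conjecture*, preprint, September 2026, github.com/openai/math.

[OP04] K. Oguiso, T. Peternell, *The dual Kähler cone of compact Kähler threefolds*, Comm. Anal. Geom. 12 (2004).

[Ou25] W. Ou, *A characterization of uniruled compact Kähler manifolds*, arXiv:2501.18088.

[PT18] M. Păun, S. Takayama, *Positivity of twisted relative pluricanonical bundles and their direct images*, J. Algebraic Geom. 27 (2018).

[Ser95] F. Serrano, *Strictly nef divisors and Fano threefolds*, J. Reine Angew. Math. 464 (1995).
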